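# The Leray formula on buildings: Maslov cocycles and Souriau indices beyond tube domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc and Koufany constructed an invariant primitive of the Maslov cocycle on the universal cover of the Shilov boundary of a tube domain. We extend their theorem to flag varieties of split real Kac–Moody groups, with an index that takes values in the fundamental group. We determine the exact range of the cocycle, classify all invariant real cocycles, and deduce sharp Milnor–Wood inequalities. We also construct a universal Maslov cocycle over every field, including for the exceptional groups of type $E_7$ and tube type. The main tool is a local-to-global theorem for cocycles on an arbitrary building.

## 1. Introduction

A *cocycle* on a set is a function of three points, with values in an abelian group, which vanishes when two of the points coincide and satisfies
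$$c(x,y,z)=c(u,x,y)+c(u,y,z)+c(u,z,x).\tag{1}$$
It is then alternating. For a function $b$ of two points, put $db(x,y,z)=b(x,y)+b(y,z)+b(z,x)$.

### 1.1. Previous results

Let $Y$ be the Shilov boundary of an irreducible bounded symmetric domain of tube type. Clerc and Ørsted [CØ1, C1] defined an invariant Maslov cocycle $\iota:Y^3\to\mathbb Z$. Clerc and Koufany [CK, §§5–6] constructed an invariant *Souriau index* $m:\widetilde Y^2\to\mathbb Z$ on the universal cover and proved the *Leray formula* $dm=\iota$ for all triples. This extended work of Souriau, Leray and de Gosson on Lagrangians. Following Barge and Ghys [BG], they derived a rotation number from $m$.

The strongest related results that I know are the following.

- Clerc [C2] extended the cocycle, with real values, to domains not of tube type. Neeb–Ørsted [NØ] and Merigon [Me] constructed Maslov indices for Banach Jordan triples.
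- For Hermitian Lie groups, sharp Milnor–Wood inequalities follow from [DT, CØ2]. Rotation numbers are developed in [BIW].
- Over general fields there is the Witt-valued Kashiwara index for symplectic groups [LV]. Kramer and Tent [KT] constructed a cocycle on transverse triples for hyperbolic unitary groups over skew fields. For $SL_2$, including universality of the Witt group as coefficient group, see [Ne, DJ].
- Harring and Köhl [HK] computed the fundamental groups of split real Kac–Moody groups and of their flag varieties.

These Maslov indices are built from a sesquilinear form, a Jordan structure or a Kähler metric. Our construction uses only the building.

### 1.2. Setting

Let $k$ be a field. Let $G$ be the group generated by the root groups over $k$ in one of two situations.

**(T) Tube type.** The ambient group is a simply connected, absolutely almost simple $k$-group with relative root system $C_r$ and one-dimensional long root groups. Here $C_1=A_1$. For $k=\mathbb R$ these are, up to finite covers, the groups of [CK].

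**(KM) Kac–Moody type.** The ambient group is the simply connected split minimal Kac–Moody group of an indecomposable generalized Cartan matrix.

Let $(W,S)$ be the Weyl group, $\Phi$ the set of real (or relative) roots, and $\alpha_s$ the simple roots. Let $X=G/B$ be the set of chambers of the building. Define the set of *even nodes* and the associated flag variety by
$$E=\{s\in S:\ \langle\alpha_s,\alpha_t^\vee\rangle\in2\mathbb Z\ \text{ for all }t\in S\},\qquad Y=G/BW_{S\setminus E}B .$$
In case (T), $E$ consists of the long simple root. If moreover $k=\mathbb R$, then $Y$ is the Shilov boundary.

Call $I\subset S$ *spherical* if $W_I$ is finite. For $s\in E$, let $n_s(I)$ be the number of nodes in the connected component of $I$ containing $s$. Put $n_s(I)=0$ if $s\notin I$.

For topological statements we take $k=\mathbb R$. In case (KM) we then use the Kac–Peterson topology and assume that the matrix is symmetrizable or two-spherical. As recalled in §5,
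$$\Lambda:=\pi_1(Y)=\bigoplus_{s\in E}\mathbb Z\lambda_s .$$
Let $\Gamma$ be the group of pairs consisting of an element of $G$ and a lift of its action to $\widetilde Y$. It is a central extension of $G$ by $\Lambda$. For a homomorphism $\phi:\Lambda\to\mathbb R$, put
$$\|\phi\|=\max_{I\text{ spherical}}\ \sum_{s\in E}n_s(I)\,|\phi(\lambda_s)| .$$

### 1.3. Results

**Theorem A.** *Let $k=\mathbb R$. There is a $G$-invariant cocycle $\iota:Y^3\to\Lambda$ with the following properties.*

1. *There is a unique $\Gamma$-invariant function $m:\widetilde Y^2\to\Lambda$ such that, for all triples,*
$$m(\tilde x,\tilde y)+m(\tilde y,\tilde z)+m(\tilde z,\tilde x)=\iota(x,y,z).$$
*It is antisymmetric, and $m(\tilde x,\lambda\tilde y)=m(\tilde x,\tilde y)+2\lambda$.*
2. *An element $\sum a_s\lambda_s$ is a value of $\iota$ if and only if there is a spherical $I$ with $|a_s|\le n_s(I)$ for all $s\in E$.*
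3. *Every $G$-invariant cocycle $Y^3\to\mathbb R$ equals $\phi\circ\iota+db$ for a unique $\phi$ and some invariant antisymmetric $b:Y^2\to\mathbb R$. In particular it has an invariant primitive on $\widetilde Y$.*
4. *Let $\rho$ be a homomorphism to $G$ from the fundamental group of a closed oriented surface of genus $g\ge2$, with standard generators $a_i,b_i$. Its Euler class $\operatorname{eu}(\rho)=\prod_i[\widetilde{\rho(a_i)},\widetilde{\rho(b_i)}]\in\Lambda$ satisfies*
$$|\phi(\operatorname{eu}\rho)|\le(2g-2)\,\|\phi\| .$$
*Equality is attained for every $\phi$ and $g$.*
5. *The function $\tau_\phi(h)=\lim_{n\to\infty}\phi(m(\tilde o,h^n\tilde o))/2n$ is a homogeneous quasimorphism on $\Gamma$, independent of $\tilde o\in\widetilde Y$. It extends $\phi$, and its defect is exactly $\|\phi\|$.*

*In case (T), $\iota$ and $m$ are the Maslov and Souriau indices of [CK], and $b=0$ in part 3.*

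For example, take the matrix $\left(\begin{smallmatrix}2&-2a\\-2b&2\end{smallmatrix}\right)$ with $a,b\ge1$. Then $\Lambda=\mathbb Z^2$, the values of $\iota$ are $0,\pm\lambda_1,\pm\lambda_2$, and part 4 reads $|e_1|+|e_2|\le2g-2$. For a second example, attach a node to the short end of $C_r$, $r\ge2$, with Cartan entries $(-3,-3)$. This indefinite group has a Maslov index with range $\{-r,\dots,r\}$.

Now let $k$ be arbitrary. Call a cocycle on a building *flat* if it vanishes on every triple contained in an apartment. A cocycle on $Y$ is flat if its pullback to $X$ is flat.

For $s\in E$, let $N_s\subset k^\times$ be the group of scalars by which the torus $T$ of the root group datum acts on $U_{\alpha_s}\cong k$. Put
$$A_s=\operatorname{Witt}(k)\big/\big(\langle1,-\nu\rangle:\nu\in N_s\big),$$
where $\operatorname{Witt}(k)$ is the Witt ring of symmetric bilinear forms.

**Theorem B.** *Over every field there is a flat $G$-invariant cocycle $\iota:Y^3\to\bigoplus_{s\in E}A_s$ with the following properties.*

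1. *Every flat $G$-invariant cocycle on $Y$, with values in any abelian group, equals $f\circ\iota$ for a unique homomorphism $f$.*
2. *An element $(\xi_s)$ is a value of $\iota$ if and only if there is a spherical $I$ such that each $\xi_s$ is represented by a diagonal form of dimension at most $n_s(I)$.*
3. *In case (KM), $A_s=\operatorname{Witt}(k)$. If $\operatorname{char}k\ne2$ and $G$ is the group of type $E_{7,3}^{28}$ attached to an octonion division algebra with norm form $q$, then $A_s\cong q\cdot\operatorname{Witt}(k)$.*

Both theorems rest on a result that involves no group. Write $x_P$ for the projection of a chamber $x$ to a panel $P$. A *local datum* on a building is a family of cocycles $c_P:P^3\to A$, one for each panel, with the following property: whenever two parallel panels lie in a common rank two residue, the projection between them identifies their cocycles.

**Theorem C.** *On any building, restriction to panels is a bijection from flat cocycles to local data. Its inverse is*
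$$c(x,y,z)=\sum_{i=1}^n c_{P_i}(x_{P_i},y_{i-1},y_i),\tag{2}$$
*where $y=y_0,\dots,y_n=z$ is any minimal gallery and $P_i$ is the panel containing $y_{i-1}$ and $y_i$.*

**What is new.** To my knowledge, the new results are Theorem C, all of Theorem A for infinite-dimensional groups, and Theorem B apart from the classical cocycles and rank one universality cited above. For loop groups one can also obtain Maslov cocycles by ordering $\mathbb R(t)$, but this device is unavailable in indefinite type. The real case (T) recovers the theorem of [CK]. We do not treat the Banach setting of [NØ, Me], and we do not claim that $\tau_\phi$ is continuous in case (KM).

## 2. Proof of Theorem C

We use the following standard facts [AB, Ch. 5], where $\operatorname{dist}$ is gallery distance. Any system of apartments may be used.

- Two chambers lie in an apartment, and this apartment contains every minimal gallery between them.
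- The projection $x_R$ of $x$ to a residue $R$ satisfies $\operatorname{dist}(x,y)=\operatorname{dist}(x,x_R)+\operatorname{dist}(x_R,y)$ for all $y\in R$. If $P\subset R$, then $(x_R)_P=x_P$.
- The projection of a panel $Q$ to a residue is either one chamber or a panel $P$. In the latter case the projections between $P$ and $Q$ are inverse bijections, and $P,Q$ are called *parallel*. Between nonparallel panels, both projections are constant.

If $P,Q$ are parallel and $x\neq y$ lie in $P$, then
$$\operatorname{dist}(x,y_Q)=\operatorname{dist}(x,x_Q)+1=1+\operatorname{dist}(y,y_Q).$$
Hence $\operatorname{dist}(x,x_Q)=\operatorname{dist}(P,Q)$ for all $x\in P$. Also $x,y,x_Q,y_Q$ lie in any apartment containing $x$ and $y_Q$.

**Lemma 2.1.** *Let $c$ be flat. Suppose that $x_i,x_j,x_i',x_j'$ lie in an apartment for each pair $i,j\in\{1,2,3\}$. Then $c(x_1,x_2,x_3)=c(x_1',x_2',x_3')$.*

*Proof.* Apply (1) with $u=x_1'$. Two terms vanish by flatness, so $x_1$ may be replaced by $x_1'$. In the same way replace $x_2$, and then $x_3$. ∎

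Thus a flat cocycle restricts to a local datum.

**Lemma 2.2.** *A local datum is preserved by the projection between any two parallel panels $P,Q$.*

*Proof.* We induct on $\operatorname{dist}(P,Q)$. If it is zero, then $P=Q$. Otherwise take $x\in P$, and let $x'$ be the next chamber on a minimal gallery from $x$ to $x_Q$. Then $x'\notin P$, because $\operatorname{dist}(x',x_Q)<\operatorname{dist}(P,Q)$.

Let $R$ be the rank two residue containing $P$ and $x'$, and let $P'$ be the projection of $Q$ to $R$. The bijection $Q\to P$ is the composite of the projections $Q\to P'\to P$. So $P'$ is a panel parallel to both $Q$ and $P$. The second projection preserves the datum by definition. The first does so by induction, since $\operatorname{dist}(P',Q)\le\operatorname{dist}(x',x_Q)$. ∎

**Injectivity.** Let $c$ be flat and let $y,z$ lie in a panel $P$. Each of the triples $(x,x_P,y)$ and $(x,x_P,z)$ lies in an apartment. So (1) with $u=x_P$ gives
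$$c(x,y,z)=c(x_P,y,z).\tag{3}$$
Along a minimal gallery we have $c(y_0,y_{i-1},y_i)=0$. By (1),
$$c(x,y_0,y_i)=c(x,y_0,y_{i-1})+c(x,y_{i-1},y_i).$$
Summing over $i$ and using (3) gives (2).

**Surjectivity.** Fix a local datum. For any gallery $\gamma$, let $\omega_x(\gamma)$ denote the sum in (2). It is additive under concatenation and changes sign under reversal. It vanishes if $x$ and $\gamma$ lie in one apartment, since then $x_{P_i}\in\{y_{i-1},y_i\}$ for every $i$.

We claim that *for closed $\gamma$, the value $\omega_x(\gamma)$ does not depend on $x$.* It suffices to compare two chambers $x,x'$ of one panel $Q$. Put $f(y)=c_Q(x,x',y_Q)$. For any panel $P$ and $y,z\in P$ we have
$$c_P(x_P,y,z)-c_P(x'_P,y,z)=f(z)-f(y).\tag{4}$$
Indeed, if $P$ and $Q$ are not parallel, both sides vanish. If they are parallel, then by (1) the left side is $c_P(x_P,x'_P,z)-c_P(x_P,x'_P,y)$, which equals the right side by Lemma 2.2. Summing (4) along $\gamma$ proves the claim. Write $\omega(\gamma)$ for the common value.

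A closed gallery in an apartment has $\omega=0$, as one sees by taking $x$ in that apartment. Hence $c(x,y,z):=\omega_x([y,z])$ does not depend on the minimal gallery $[y,z]$.

Let $\gamma$ be the concatenation $[x,y][y,z][z,x]$. Computing $\omega(\gamma)$ from $x$ gives $c(x,y,z)$. Computing it from $u$ gives $c(u,x,y)+c(u,y,z)+c(u,z,x)$. This proves (1). The function $c$ vanishes on triples in an apartment, in particular when two arguments coincide, and it restricts to $c_P$ on each panel. ∎

**Corollary 2.3.** *If a flat cocycle vanishes on all panels with type in $J\subset S$, it depends only on the $J$-residues of its arguments.*

*Proof.* If $x,x'$ lie in such a panel, then $c(x,x',\cdot)=0$ by (3). Now (1) gives $c(x',y,z)=c(x,y,z)$. ∎

## 3. The Maslov cocycle over a field

### 3.1. Groups and even roots

We identify the standard apartment $\Sigma$ with $W$ and the base chamber $o$ with $1$. The apartments are the $G$-translates of $\Sigma$. Each $w\in W$ is induced by some $\dot w\in G$. Put $G_\beta=\langle U_\beta,U_{-\beta}\rangle$, and let $r_\beta$ be the reflection in $\beta$. We use two standard facts; see [BT], [AB, Ch. 7–8] and [Ma].

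**(G1)** Let $I$ be spherical and let $\beta\ne\pm\beta'$ lie in the subsystem $\Phi_I$. If no $i\beta+j\beta'$ with nonzero integers $i,j$ is a root, then $G_\beta$ and $G_{\beta'}$ commute.

**(G2)** For $s\in E$ there is a surjection $\varphi_s:SL_2(k)\to G_{\alpha_s}$, which we fix. It identifies the $s$-panel $P_s$ through $o$ with $\mathbb P^1(k)$, with $o=\infty$ and $s=0$. The stabilizer of $P_s$ acts on it through the group generated by $SL_2(k)$ and the maps $a\mapsto\nu a$, $\nu\in N_s$.

Call a root $\beta$ *even of type $s$* if $\beta\in W\alpha_s$ with $s\in E$. Then $\langle\beta,\alpha^\vee\rangle$ is even for every $\alpha\in\Phi$. For $s\in E$ and $t\ne s$, the order of $st$ is $2$, $4$ or $\infty$. So $s$ is conjugate to no other simple reflection, and the type is well defined.

For $v\in\Sigma$, let $\beta(v)$ be the height of $v^{-1}\beta$. This is linear in $\beta$, and $(w\beta)(wv)=\beta(v)$. Its sign tells on which side of the wall of $\beta$ the chamber $v$ lies. We say that $\beta,\beta'$ *cross* if $(\beta(v),\beta'(v))$ takes all four sign patterns. We call them *orthogonal* if $\langle\beta,\beta'^\vee\rangle=0$, which is a symmetric condition.

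We recall that crossing roots generate a finite dihedral group, and that every finite subgroup of $W$ is conjugate into some spherical $W_I$ [AB, Ch. 2–3].

**Lemma 3.1.**

(a) *Crossing even roots are orthogonal.*

(b) *Let $I$ be spherical and $s\in E\cap I$. The component of $I$ containing $s$ has type $C_n$, where $n=n_s(I)$. The even roots of type $s$ in $\Phi_I$ are its $2n$ long roots $\pm2\epsilon_i$.*

*Proof.* (a) The two roots are nonproportional and can be conjugated into a finite root system. So $\langle\beta,\beta'^\vee\rangle\langle\beta',\beta^\vee\rangle\in\{0,1,2,3\}$. This product is also divisible by $4$.

(b) Every neighbour of $s$ in $I$ is joined to $s$ by a double bond, with $\alpha_s$ long. By the classification of Dynkin diagrams, the component is $C_n$ with $s$ its long node. Every root of $\Phi_I$ is $W_I$-conjugate to a simple root. So the roots of type $s$ in $\Phi_I$ form the orbit $W_I\alpha_s$. ∎

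### 3.2. Rank one

The following lemma is known [Ne, DJ]. For distinct points of $\mathbb P^1(k)$, represented by vectors, put
$$\kappa(x,y,z)=\big\langle\det(x,y)\det(y,z)\det(z,x)\big\rangle\in\operatorname{Witt}(k).$$
Put $\kappa=0$ on all other triples. Thus $\kappa(\infty,0,a)=\langle a\rangle$. Let $\kappa_s$ be the image of $\kappa$ in $A_s$.

**Lemma 3.2.** *The function $\kappa_s$ is a cocycle on $P_s$ invariant under the stabilizer of $P_s$. Every such cocycle equals $f\circ\kappa_s$ for a unique homomorphism $f$.*

*Proof.* By [MH, IV.1.1], the additive group $\operatorname{Witt}(k)$ has generators $\langle a\rangle$, $a\in k^\times/k^{\times2}$, and defining relations
$$\langle-a\rangle=-\langle a\rangle,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle\quad(a+b\ne0).$$
The group $A_s$ is obtained by adding the relations $\langle\nu a\rangle=\langle a\rangle$ for $\nu\in N_s$.

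The square class of the product of determinants classifies $SL_2(k)$-orbits of triples of distinct points. So an $SL_2(k)$-invariant function on such triples is a function of that square class. Alternation is equivalent to the first relation, and it implies (1) whenever two of the four points coincide. Four distinct points can be moved to $(u,x,y,z)=(\infty,0,a,a+b)$, where (1) is the second relation. Invariance under $a\mapsto\nu a$ is the added relation. ∎

### 3.3. Construction and proof of Theorem B(1)

On a panel $gP_s$ with $s\in E$, take the cocycle obtained by transporting $\kappa_s$ by $g$. It is well defined by Lemma 3.2. On all other panels take zero. This family is $G$-invariant. We check that it is a local datum.

Let $P\ne Q$ be parallel panels in a residue of type $\{s,t\}$, where $P$ has type $s\in E$. The residue is then spherical, and $P,Q$ are opposite in it. Since $st$ has order $2$ or $4$, the panel $Q$ also has type $s$.

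After translating by $G$, we may assume that $P=P_s$ and that $Q$ meets $\Sigma$. Then $Q=\dot r_\beta P$, where $\beta\in\Phi_{\{s,t\}}$ is orthogonal to $\alpha_s$ and $\dot r_\beta\in G_\beta$. Either $\beta=\alpha_t$ in type $A_1\times A_1$, or $\beta$ is the other long root of $C_2$. In both cases $G_\beta$ commutes with $G_{\alpha_s}$ by (G1).

Therefore $\dot r_\beta$ and the projection are two $SL_2(k)$-equivariant bijections $P\to Q$. They coincide, because each point of $\mathbb P^1(k)$ is the only fixed point of its stabilizer. As $\dot r_\beta$ preserves our family, so does the projection.

Theorem C and Corollary 2.3 now give a flat cocycle $\iota$ on $Y$. It is $G$-invariant by (2).

Any flat invariant cocycle $c$ on $Y$ pulls back to zero on panels of type outside $E$. On $P_s$ it equals $f_s\circ\kappa_s$ for a unique $f_s$. By Theorem C, $c=f\circ\iota$ with $f=\sum_s f_s$, and $f$ is unique. ∎

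### 3.4. Proof of Theorem B(3)

In case (KM), $T$ is generated by the elements $\alpha_t^\vee(a)$. These act on $U_{\alpha_s}$ by $a^{\langle\alpha_s,\alpha_t^\vee\rangle}$. Hence $N_s=k^{\times2}$ and $A_s=\operatorname{Witt}(k)$. This also covers case (T) with $r=1$, where $G=SL_2(k)$.

Consider case (T) with $r\ge2$. For $u\ne1$ in a simple root group $U_\alpha$, let $\mu(u)\in U_{-\alpha}uU_{-\alpha}$ be the element representing $r_\alpha$. The group $T$ is generated by the products $\mu(u)^{-1}\mu(v)$ with $u,v$ in the same simple root group [AB, Ch. 7–8].

Choose nonzero root vectors $Z$ and $Z'$ for $\alpha_s=2\epsilon_r$ and $2\epsilon_{r-1}$. The generators attached to $\alpha_s$ multiply $Z$ by arbitrary squares. Those attached to $\epsilon_i-\epsilon_{i+1}$, $i\le r-2$, fix $Z$.

For $\alpha=\epsilon_{r-1}-\epsilon_r$ and $u\in U_\alpha$, let $q(u)$ be the coefficient of $Z'$ in $\operatorname{Ad}(u)Z$. By weight considerations, $q$ is a quadratic form on the vector group $U_\alpha$. The group $U_{-\alpha}$ fixes $Z$ and does not change the top component of the $\alpha$-string through $Z$. Hence $\operatorname{Ad}(\mu(u))Z=q(u)Z'$. So $q$ is anisotropic, and
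$$N_s=\langle\,q(v)/q(u):\ u,v\in U_\alpha\setminus\{1\}\,\rangle .\tag{5}$$

For $E_{7,3}^{28}$ the form $q$ is, after scaling, the octonion norm. This is a Pfister form, so $N_s$ is its group of nonzero values. The annihilator of an anisotropic Pfister form in the Witt ring is generated by the forms $\langle1,-\nu\rangle$ with $\nu$ a nonzero value [EKM, §6]. Hence $A_s\cong q\cdot\operatorname{Witt}(k)$. ∎

For $k=\mathbb R$ the anisotropic form in (5) is definite. So in all real cases $N_s=\mathbb R_{>0}$, and the signature identifies $A_s$ with $\mathbb Z$. The cocycle $\kappa_s$ is then the orientation cocycle of the circle.

## 4. The range of the cocycle

In (2), call step $i$ a *fold* if $x_{P_i}\notin\{y_{i-1},y_i\}$. Its type is the type of $P_i$. Only folds contribute to the sum.

Minimal galleries can be arbitrarily long, so boundedness of $\iota$ needs proof. Chen and Hu [CH] bound the number of folds in any Coxeter group of finite rank by a constant that is not optimal in general. We borrow their idea of constructing sets of crossing walls inductively. For even roots it gives the optimal bound.

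**Proposition 4.1.** *For any chamber $x$ and any minimal gallery $y_0,\dots,y_n$, there is a spherical $I$ such that, for every $s\in E$, there are at most $n_s(I)$ folds of type $s$.*

*Proof.* We may assume that the gallery lies in $\Sigma$. Let $\delta$ be the Weyl distance. Define $v_i\in\Sigma$ by $\delta(v_i,y_i)=\delta(x,y_i)$, and put
$$D_i=\{\beta\text{ even}:\ \beta(y_0)<0,\ \ \beta(v_i)<0,\ \ \beta(y_i)>0\}.$$
We construct sets $F_i\subset D_i$ of pairwise orthogonal roots. For each $s\in E$, the number of roots of type $s$ in $F_i$ will equal the number of folds of type $s$ among the first $i$ steps. Start with $F_0=\varnothing$.

Consider step $i$, of type $t$. Let $\alpha$ be the root with $\alpha(y_{i-1})<0<\alpha(y_i)$. Put $r=r_\alpha$ and $v=v_{i-1}$, so that $y_i=ry_{i-1}=y_{i-1}t$. A minimal gallery crosses each wall at most once. Hence $\alpha(y_0)<0$, and $\beta(y_i)>0$ for all $\beta\in D_{i-1}$.

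If the step is not a fold, then $\delta(x,y_i)=\delta(x,y_{i-1})t$. So $v_i=v$, and we take $F_i=F_{i-1}$.

If the step is a fold, then $\delta(x,y_i)=\delta(x,y_{i-1})=\delta(x,x_{P_i})t$, and this element is longer than $\delta(x,x_{P_i})$. So $v_i=rv$, and $v$ is closer to $y_i$ than to $y_{i-1}$. Thus
$$\alpha(y_0)<0<\alpha(v).\tag{6}$$

*Case 1: $t\in E$.* Then $\alpha$ is even of type $t$. For $\beta\in F_{i-1}$, the signs of $(\beta,\alpha)$ at $y_0,v,y_{i-1},y_i$ are
$$(-,-),\quad(-,+),\quad(+,-),\quad(+,+).$$
By Lemma 3.1(a), $\beta$ is orthogonal to $\alpha$. So $\beta(rv)=\beta(v)<0$, and $\beta\in D_i$. Also $\alpha\in D_i$ by (6). Take $F_i=F_{i-1}\cup\{\alpha\}$.

*Case 2: $t\notin E$.* We show that $F_{i-1}$ or $rF_{i-1}$ is contained in $D_i$, and we take that set as $F_i$. Suppose that neither is.

Since $F_{i-1}\not\subset D_i$, some $\beta\in F_{i-1}$ has $(r\beta)(v)=\beta(rv)>0$. Every $\beta'\in F_{i-1}$ satisfies $(r\beta')(rv)=\beta'(v)<0$ and $(r\beta')(y_i)=\beta'(y_{i-1})>0$. Since $rF_{i-1}\not\subset D_i$, some $\beta'\in F_{i-1}$ therefore has $(r\beta')(y_0)>0$.

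Now $\beta(v)<0$ and $\beta'(y_0)<0$. Together with (6) and the formula $r\beta=\beta-\langle\beta,\alpha^\vee\rangle\alpha$, this gives
$$\langle\beta,\alpha^\vee\rangle<0<\langle\beta',\alpha^\vee\rangle .$$
In particular $\beta\ne\beta'$, so these two roots are orthogonal. Moreover
$$(r\beta)(y_0)=\beta(y_0)-\langle\beta,\alpha^\vee\rangle\,\alpha(y_0)<0 .$$
The signs of $(r\beta,\beta')$ at $y_0,v,ry_0,y_i$ are therefore
$$(-,-),\quad(+,-),\quad(-,+),\quad(+,+).$$
By Lemma 3.1(a), $r\beta$ and $\beta'$ are orthogonal. But
$$\langle r\beta,\beta'^\vee\rangle=-\langle\beta,\alpha^\vee\rangle\langle\alpha,\beta'^\vee\rangle\ne0,$$
which is a contradiction.

This completes the construction. The reflections in the roots of $F_n$ commute, so they generate a finite group. Hence $wF_n\subset\Phi_I$ for some $w\in W$ and some spherical $I$. By Lemma 3.1(b), $F_n$ contains at most $n_s(I)$ roots of type $s$. ∎

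To attain the bound we use an analogue of the maximal polydisc. Fix a spherical $I$. List the positive even roots of $\Phi_I$ as $\beta_j=w_j\alpha_{s(j)}$, $1\le j\le n$. Each $s\in E$ occurs $n_s(I)$ times as $s(j)$.

By Lemma 3.1(b) and (G1), the homomorphisms $\dot w_j\varphi_{s(j)}\dot w_j^{-1}$ have commuting images. They define a homomorphism $\varphi:SL_2(k)^n\to G$. Since the $\beta_j$ are positive, upper triangular matrices fix $o$. So there is a $\varphi$-equivariant map
$$\psi:\mathbb P^1(k)^n\to X,\qquad\psi(\infty,\dots,\infty)=o .$$

**Lemma 4.2.** *For all $a,b,c\in\mathbb P^1(k)^n$,*
$$\iota(\psi a,\psi b,\psi c)=\sum_{j=1}^n\kappa_{s(j)}(a_j,b_j,c_j).$$

*Proof.* The set $\mathbb P^1(k)^n$ is a building of type $A_1^n$. Its apartments are the translates of $\{\infty,0\}^n$, which $\psi$ maps into $\Sigma$. So both sides are flat invariant cocycles. By Theorem C it suffices to compare them on the $j$-th panel through $(\infty,\dots,\infty)$, for each $j$.

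The restriction of $\psi$ to this panel and the map $\dot w_j:\mathbb P^1(k)=P_{s(j)}\to X$ are both equivariant for the $j$-th factor $SL_2(k)$. Both send $\infty$ and $0$ into $\Sigma$. By double transitivity, the four images of any two points lie in an apartment. Lemma 2.1 shows that the two maps give the same pullback of $\iota$. For the second map this pullback is $\kappa_{s(j)}$. ∎

**Proof of Theorems B(2) and A(2).** In (2), each fold of type $s\in E$ contributes a one-dimensional form to the $s$-component of $\iota$. All other steps contribute zero. Proposition 4.1 gives necessity. In Lemma 4.2 each summand can be chosen independently to be zero or any one-dimensional form, which gives sufficiency. For $k=\mathbb R$, take signatures and identify $1\in A_s$ with $\lambda_s$. ∎

## 5. The Souriau index

From now on $k=\mathbb R$. The group $G$ is path connected, so it acts trivially on $H_1(Y)$. Each panel of type $s\in E$ maps to an oriented circle in $Y$. We denote its class by $\lambda_s$. Panels of other types map to points.

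The group $\pi_1(Y)$ is free abelian on the $\lambda_s$, for the following reasons.

- In case (KM), the Bruhat cells form a CW decomposition of $Y$. By [HK], $\pi_1(Y)$ has one generator $x_s$ for each $s\in S$, given by the image of $P_s$. The relations are $x_s=1$ for $s\notin E$ and $x_tx_s^{\varepsilon}=x_sx_t$, where $\varepsilon=(-1)^{\langle\alpha_s,\alpha_t^\vee\rangle}$. This is a presentation of $\mathbb Z^E$.
- In case (T), the Jordan determinant $Y\to S^1$ induces an isomorphism on $\pi_1$ [CK, §3]. A circle of type $s$ is $\{\zeta c_1+c_2+\dots+c_r:|\zeta|=1\}$ for a Jordan frame $(c_j)$, so it is a generator. We choose $\varphi_s$ so that this circle is oriented counterclockwise.

Thus $\Lambda=\pi_1(Y)=H_1(Y)$.

### 5.1. Proof of Theorem A(1)

We work in the group of singular $1$-chains of $Y$ modulo boundaries, which contains $\Lambda$. Write $\bar x\in Y$ for the image of $x\in X$.

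Let $x\ne y$ be adjacent chambers. If their panel has type in $E$, let $e(x,y)$ be *the sum of the two arcs from $\bar x$ to $\bar y$* in the corresponding circle. Otherwise put $e(x,y)=0$. The function $e$ is antisymmetric and $G$-equivariant, and $\partial e(x,y)=2(\bar y-\bar x)$. Extend it additively to galleries.

**Lemma 5.1.** *If $\gamma$ is a closed gallery in an apartment, then $e(\gamma)=0$.*

*Proof.* We may assume that $\gamma$ lies in $\Sigma$. By the Coxeter presentation of $W$, we may also assume that $\gamma$ runs once around a finite rank two residue of $\Sigma$. A reflection $r$ in a wall of this residue reverses the cycle $\gamma$. So $\dot r_*e(\gamma)=-e(\gamma)$. But $\dot r$ acts trivially on $\Lambda$, and $\Lambda$ is torsion free. ∎

For arbitrary $x,y\in X$, the chain $e(x,y):=e([x,y])$ is therefore independent of the minimal gallery $[x,y]$.

The function $-de$ takes values in $\Lambda$. It is a cocycle, and it is flat by Lemma 5.1. It vanishes on panels of type outside $E$. Let $x,y,z$ be in positive cyclic order in a panel of type $s\in E$. The three positive arcs in $de(x,y,z)$ wind once around the circle, and the three negative arcs wind $-2$ times. Hence $-de(x,y,z)=\lambda_s$. By Theorem C,
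$$e(x,y)+e(y,z)+e(z,x)=-\iota(x,y,z)\qquad\text{for all }x,y,z\in X.\tag{7}$$
If $y,z$ share a panel of type outside $E$, then (7) gives $e(x,y)=e(x,z)$. So $e$ descends to $Y\times Y$.

For $\tilde x,\tilde y\in\widetilde Y$ above $x,y\in Y$, let $p(\tilde x,\tilde y)$ be the projection of any path from $\tilde x$ to $\tilde y$. Define
$$m(\tilde x,\tilde y)=2\,p(\tilde x,\tilde y)-e(x,y).\tag{8}$$
This chain is a cycle, so it lies in $\Lambda$. The function $m$ is antisymmetric, and replacing $\tilde y$ by $\lambda\tilde y$ adds $2\lambda$. It is $\Gamma$-invariant, because $p$ and $e$ are equivariant and $G$ acts trivially on $\Lambda$. Since $\widetilde Y$ is simply connected, $dp=0$. So (7) gives the Leray formula $dm=\iota$.

For uniqueness, let $b$ be the difference of two invariant solutions. From $db=0$ and the absence of torsion we get $b(\tilde x,\tilde x)=0$, then antisymmetry, and then $b(\tilde x,\tilde z)=b(\tilde x,\tilde y)+b(\tilde y,\tilde z)$. Fix $\tilde o$ above $\bar o$. Then $\chi(h)=b(\tilde o,h\tilde o)$ is a homomorphism $\Gamma\to\Lambda$.

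Each $\varphi_s$ lifts to a homomorphism from the perfect group $\widetilde{SL}_2(\mathbb R)$ to $\Gamma$. Its image contains an element that moves $\tilde o$ to $\lambda_s\tilde o$. Hence $\chi(\lambda_s)=0$, and $\chi$ factors through $G$. The group $G$ is generated by divisible root groups, so $\chi=0$. As $\Gamma$ is transitive on $\widetilde Y$, we conclude that $b=0$. ∎

### 5.2. Proof of Theorem A(3), and comparison with Clerc–Koufany

Let $c$ be an invariant real cocycle on $Y$, pulled back to $X$. Its restriction to $\Sigma=W$ is a homogeneous $2$-cocycle of $W$. We have $H^2(W;\mathbb R)=0$, because $W$ acts properly on the contractible Davis complex with contractible quotient [Da]. So this restriction is the coboundary of an invariant cochain $(u,v)\mapsto\eta(u^{-1}v)$. Since $c$ is alternating, we may antisymmetrize and assume $\eta(w^{-1})=-\eta(w)$.

Put $b=\eta\circ\delta$. This function on $X^2$ is invariant and antisymmetric, and it vanishes on adjacent chambers. The cocycle $c-db$ is invariant and vanishes on $\Sigma$, so it is flat. It also vanishes on panels of type outside $E$. By Corollary 2.3 and Theorem B(1), it equals $\phi\circ\iota$ for some $\phi$.

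If $y,z$ share a panel of type outside $E$, then $db(x,y,z)=0$, that is, $b(x,y)=b(x,z)$. So $b$ descends to $Y$. Any invariant antisymmetric function on $Y^2$ vanishes on each circle of type $s$, by double transitivity. Hence $c$ determines every $\phi(\lambda_s)$. This proves part 3.

In case (T), the image of $\Sigma$ in $Y$ is the cube $W/W_{S\setminus E}=\{\pm1\}^r$. Any two of its vertices are exchanged by an element of $W$. So any two points of $Y$ are exchanged by an element of $G$, and $b=0$.

Clerc's cocycle is therefore a multiple of $\iota$. On the circle $\{\zeta c_1+c_2+\dots+c_r\}$ it is the orientation cocycle [CK, §6], so it equals $\iota$. The Souriau index of [CK] is an invariant primitive of this cocycle. By uniqueness, it equals (8). ∎

## 6. Milnor–Wood inequality and rotation number

We follow the method of [BG] and [CK, §10]. Fix $\tilde o$ above $\bar o$ and put $f(h)=\frac12\phi(m(\tilde o,h\tilde o))$ for $h\in\Gamma$. Theorem A(1) gives $f(\lambda h)=f(h)+\phi(\lambda)$ and
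$$f(h)+f(h')-f(hh')=\tfrac12\,\phi\big(\iota(\bar o,h\bar o,hh'\bar o)\big).\tag{9}$$
By Theorem A(2), the right side has absolute value at most $\|\phi\|/2$.

**Proof of Theorem A(4).** These two identities show that the right side of (9) is a group cocycle on $G$ which represents, up to a fixed sign, the image under $\phi$ of the class of the extension $\Gamma$. So $\phi(\operatorname{eu}\rho)$ is, up to that sign, the value of its pullback on the fundamental class of the surface. The fundamental class has $\ell^1$-seminorm $4g-4$; see [Fr]. Hence
$$|\phi(\operatorname{eu}\rho)|\le(4g-4)\cdot\tfrac12\|\phi\| .$$

For equality, choose $I$ attaining the maximum in the definition of $\|\phi\|$. Let $\varphi:SL_2(\mathbb R)^n\to G$ be the homomorphism of §4, and take $\rho=\varphi\circ(\rho_1,\dots,\rho_n)$. By Lemma 4.2,
$$\operatorname{eu}(\rho)=\sum_j e_j\,\lambda_{s(j)},$$
where $e_j$ is the Euler number of the action of $\rho_j$ on $\mathbb P^1(\mathbb R)$. Fuchsian representations lift to $SL_2(\mathbb R)$ and realize both values $\pm(2g-2)$. Choose the sign of each $e_j$ to be that of $\phi(\lambda_{s(j)})$. Then $\phi(\operatorname{eu}\rho)=(2g-2)\|\phi\|$. ∎

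**Proof of Theorem A(5).** By (9), $f$ is a quasimorphism of defect at most $\|\phi\|/2$. Homogenization at most doubles the defect [Ca, Lemma 2.58]. So the homogenization $\tau_\phi$ has defect $D\le\|\phi\|$. It extends $\phi$, because $f(\lambda)=\phi(\lambda)$.

Apply the Leray formula to the two triangles of the quadrilateral $\tilde o,h\tilde o,h\tilde o',\tilde o'$. This shows that replacing $\tilde o$ by $\tilde o'$ changes $f$ by at most $\|\phi\|$. So $\tau_\phi$ does not depend on the base point.

A homogeneous quasimorphism of defect $D$ is bounded by $D$ on commutators, and hence by $(2g-1)D$ on products of $g$ commutators. The extremal representations in part 4 give
$$(2g-2)\|\phi\|\le(2g-1)D\qquad\text{for all }g\ge2 .$$
Letting $g\to\infty$ gives $D=\|\phi\|$. ∎
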